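\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GLthree}{\mathbf{GL.3}}
\newcommand{\GLfour}{\mathbf{GL.4}}
\newcommand{\PL}{\mathbf{PL}}
\newcommand{\PRA}{\mathsf{PRA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\IS}{\mathsf{I}\Sigma_1}
\newcommand{\Bew}{\mathsf{Bew}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\title[A Restricted Provability Logic of PRA]{A Short Proof for the Provability Logic of PRA with Restricted Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Icard and Joosten showed that if realizations are restricted to the closed fragment with a constant for $\IS$, then the provability logic of Primitive Recursive Arithmetic is $\GLfour$, a logic of frames of width two. We give a short proof of their theorem.

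The countermodel is built directly on the frame that arithmetic supplies, one level at a time. Each level is a minimal set of witnesses, and minimality yields exactly the formulas to which the two axioms of $\GLfour$ have to be applied. No intermediate class of frames, filtration or $p$-morphism is needed. The same argument covers any finite number of constants.
\end{abstract}

\maketitle

\section{Introduction}

Solovay's completeness theorem (\cite{Sol76}) refutes each non-theorem of $\GL$ by arithmetical sentences manufactured for the purpose. What happens if the sentences must come from a stock fixed in advance, each with a familiar meaning? Icard and Joosten (\cite{IJ}) took up this question, partly in search of a second proof of Solovay's theorem.\footnote{Such a proof has since been found, by other means, by Pakhomov \cite{Pak17}.} For the most obvious stocks they found the logic of linear frames. Their central example of a different logic comes from the theories $\PRA$ and $\IS$, and our aim is to prove that result in a simpler way. We begin with the notions needed to state it.

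\subsection{Provability Logics}

Modal formulas are built from variables and $\bot$ by $\to$ and $\Box$. We write $\Diamond A$ for $\neg\Box\neg A$ and $\Box^+A$ for $A\wedge\Box A$. The logic $\GL$ is the least normal modal logic containing L\"ob's axiom $\Box(\Box A\to A)\to\Box A$. It proves $\Box A\to\Box\Box A$.

\begin{definition}
$\GLfour$ is the least normal extension of $\GL$ containing the schemata
\begin{itemize}
\item[Q1.] $\Box(\Box A\to B\vee C)\vee\Box(\Box^+B\to A\vee C)\vee\Box(\Box^+C\to A\vee B)$;
\item[Q2.] $\Diamond(\Diamond A\wedge\Box B)\to\Box(\Diamond A\vee B)$.
\end{itemize}
\end{definition}

Given an arithmetical theory $T$, a \emph{realization} $*$ assigns sentences to the variables. It extends to all modal formulas by reading $\Box$ as the standard provability predicate $\Bew_T$. We use freely the derivability conditions and L\"ob's theorem, including its formalized version (see \cite{Bool93}).

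\subsection{Restricted Realizations}

A \emph{fragment} $\mathcal F$ consists of the sentences generated by $\to$ and $\Box$ from $\bot$ and some designated arithmetical sentences, its \emph{constants}. Members of $\mathcal F$ can also be evaluated in a Kripke model, by treating the constants as variables. We put
\[
\PL_{\mathcal F}(T):=\{A : T\vdash A^* \text{ for every realization $*$ with values in }\mathcal F\}.
\]
Let $\sigma$ be a sentence axiomatizing $\IS$, and let $\mathcal Q$ be the fragment whose only constant is $\sigma$.

\begin{theorem}[Icard and Joosten]\label{thm:main}
$\PL_{\mathcal Q}(\PRA)=\GLfour$.
\end{theorem}

\subsection{Earlier work and plan of the paper}

The only proof we know of is that of \cite[Sections 2, 5 and 6]{IJ}.\footnote{Our references follow the numbering of the arXiv version.} It first identifies $\PL_{\mathcal Q}(\PRA)$ with the logic of a frame $\G$, by way of an auxiliary variable-free calculus that goes back to Joosten (\cite{Joo04}, \cite{Joo05}). It then axiomatizes that logic in three stages. The axioms Q1 and Q2 are shown to be canonical for two frame conditions. A finite frame satisfying these conditions is extracted from the canonical model. Finally, each rooted frame of this kind is shown to be a $p$-morphic image of a generated subframe of $\G$, by an induction with three cases that is only sketched there.

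We keep the frame $\G$. Section \ref{sec:transfer} proves the principle of \cite{IJ} that leads from fragments to frames, using the same substitution. Section \ref{sec:arith} proves Joosten's description of $\mathcal Q$ by the classical normal form argument for closed formulas (\cite[Chapter 7]{Bool93}), carried out in $\PRA$ itself so that no auxiliary calculus appears. The ideas of these two sections are not new. The only results quoted there are the theorems of Parsons and Leivant.

What is new is Section \ref{sec:modal}, where a single choice of a minimal set (Lemma \ref{lem:step}) and a short recursion replace all three stages. The use of witnesses for $\Box B\wedge\neg B$ is standard for $\GL$ and occurs in \cite{IJ} too. We note also that Q2 is a form of Solovay's axiom for truth in all transitive models, whose completeness for finite prewellorderings is treated in \cite[Chapter 13]{Bool93}; we do not use that result. Section \ref{sec:wide} deals with more constants.

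\section{From Fragments to Frames}\label{sec:transfer}

For a frame $\mathbb F$, let $\mathcal L(\mathbb F)$ be the set of modal formulas true at all its points under all valuations. For a model $\mathcal M$, we write $\mathcal M\vDash\varphi$ if $\varphi$ is true at all its points. The following is \cite[Theorem 2.1]{IJ}.

\begin{proposition}\label{prop:transfer}
Let $\mathcal M$ be a model on a frame $\mathbb F$ such that $T\vdash\varphi\Leftrightarrow\mathcal M\vDash\varphi$ for all $\varphi\in\mathcal F$. Suppose that every point $u$ has finitely many successors and is the only point satisfying some $D_u\in\mathcal F$. Then $\PL_{\mathcal F}(T)=\mathcal L(\mathbb F)$.
\end{proposition}

\begin{proof}
For $*$ with values in $\mathcal F$, let $V_*(p)$ be the set of points of $\mathcal M$ satisfying $p^*$. Then $A^*$ holds at a point of $\mathcal M$ exactly when $A$ holds there under $V_*$. So $A\in\mathcal L(\mathbb F)$ implies $T\vdash A^*$.

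Conversely, let $A$, of modal depth $e$, fail at $w$ under $V$. The set $U$ of points reachable from $w$ in at most $e$ steps is finite. Put $p^*:=\bigvee\{D_u:u\in U\cap V(p)\}$. Then $V_*$ and $V$ agree on $U$, so $A^*$ fails at $w$ and $T\nvdash A^*$.
\end{proof}

\section{The Fragment $\mathcal Q$}\label{sec:arith}

In this section $\Box$ stands for provability in $\PRA$. We write $\sigma_1:=\sigma$ and $\sigma_0:=\neg\sigma$.

\subsection{Conservativity}

As is customary, we present $\PRA$ in the language of arithmetic, as $\EA=\mathsf I\Delta_0+\exp$ together with $\Pi_2$ axioms stating that the primitive recursive functions are total. The version with function symbols is, verifiably in $\PRA$, a definitional extension of this one. We need two classical facts.

\begin{fact}[Parsons \cite{Par72}; for the formalization see \cite{Bek96}]\label{fact:parsons}
For every $\Pi_2$ sentence $\pi$, we have $\PRA\vdash\Box(\sigma\to\pi)\to\Box\pi$.
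\end{fact}

\begin{fact}[Leivant \cite{Lei83}; see also \cite{Bek05}]\label{fact:leivant}
$\IS$ proves uniform $\Sigma_2$ reflection for $\EA$, that is, the statement that every $\Sigma_2$ sentence provable in $\EA$ is true.
\end{fact}

The case $i=0$ of the next lemma is due to Joosten (\cite{Joo04}).

\begin{lemma}\label{lem:cons}
If $\psi$ is a Boolean combination of $\Sigma_1$ sentences and $i\in\{0,1\}$, then $\PRA\vdash\Box(\sigma_i\to\psi)\to\Box\psi$.
\end{lemma}

\begin{proof}
The sentence $\psi$ has both a $\Pi_2$ and a $\Sigma_2$ prenex form, so Fact \ref{fact:parsons} gives the case $i=1$. For $i=0$, reason in $\PRA$. Suppose that $\neg\sigma\to\psi$ has a $\PRA$-proof. Let $\tau$ be the conjunction of the totality axioms used in it, and let $\theta$ be a $\Sigma_2$ form of $\tau\to\psi$. Then $\EA\vdash\neg\sigma\to\theta$. The one fixed proof given by Fact \ref{fact:leivant}, together with the Tarski biconditional for $\theta$, yields $\EA\vdash\sigma\to(\Bew_{\EA}(\ulcorner\theta\urcorner)\to\theta)$. Hence $\EA\vdash\Bew_{\EA}(\ulcorner\theta\urcorner)\to\theta$. By L\"ob's theorem $\EA\vdash\theta$, and so $\PRA\vdash\psi$.
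\end{proof}

\subsection{A model for $\mathcal Q$}

\begin{definition}
The frame $\G$ has the points $\pt{m,i}$ with $m\in\omega$ and $i\in\{0,1\}$. We call $m$ the \emph{level} of $\pt{m,i}$. Each point sees exactly the points of lower level. The model $\G^\bullet$ on $\G$ makes $\sigma$ true exactly at the points $\pt{m,1}$.
\end{definition}

Thus $\Box^k\bot$ holds exactly on the levels below $k$. Consequently
\[
\psi_m:=\Box^{m+1}\bot\to\Box^m\bot
\]
fails exactly on level $m$, and $\sigma_i\wedge\neg\psi_m$ defines the point $\pt{m,i}$.

\begin{theorem}[Joosten]\label{thm:arith}
For all $\varphi\in\mathcal Q$, we have $\PRA\vdash\varphi\Leftrightarrow\G^\bullet\vDash\varphi$.
\end{theorem}

\begin{proof}
Call $\varphi$ \emph{basic} if it is a Boolean combination of $\sigma$ and sentences $\Box^k\bot$. We make two claims about basic $\varphi$.

(a) \emph{If $\G^\bullet\vDash\varphi$, then $\PRA\vdash\varphi$.} Indeed, $\PRA$ proves $\Box^k\bot\to\Box^{k+1}\bot$ for each $k$. So every model of $\PRA$ agrees with some point of $\G^\bullet$ on $\sigma$ and on the finitely many $\Box^k\bot$ occurring in $\varphi$.

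(b) \emph{If $m$ is the least level on which $\varphi$ fails somewhere, then $\Box\varphi\leftrightarrow\Box^{m+1}\bot$ holds in $\G^\bullet$ and is provable in $\PRA$.} The first part is clear. For the second, let $\varphi$ fail at $\pt{m,i}$. By (a), $\PRA$ proves $\Box^m\bot\to\varphi$ and $\varphi\to(\sigma_i\to\psi_m)$. Hence it proves each implication in the chain
\[
\Box^{m+1}\bot\ \to\ \Box\varphi\ \to\ \Box(\sigma_i\to\psi_m)\ \to\ \Box\psi_m\ \to\ \Box^{m+1}\bot ,
\]
the third by Lemma \ref{lem:cons} and the fourth by L\"ob's theorem.

So for basic $\varphi$, the sentence $\Box\varphi$ is equivalent to $\top$ or to some $\Box^{m+1}\bot$, both in $\PRA$ and in $\G^\bullet$. By induction, every sentence of $\mathcal Q$ is equivalent in both senses to a basic one, and we may assume that $\varphi$ is basic. If $\G^\bullet\vDash\varphi$, apply (a). If not, a proof of $\varphi$ would by (b) give a proof of the false $\Sigma_1$ sentence $\Box^{m+1}\bot$.
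\end{proof}

\section{The Logic of $\G$}\label{sec:modal}

By Proposition \ref{prop:transfer} and Theorem \ref{thm:arith} we have $\PL_{\mathcal Q}(\PRA)=\mathcal L(\G)$. Theorem \ref{thm:main} therefore follows from the next result.

\begin{theorem}\label{thm:modal}
$\mathcal L(\G)=\GLfour$.
\end{theorem}

\subsection{One level}

A \emph{world} is a maximal $\GLfour$-consistent set of formulas. A world $y$ is a \emph{successor} of $x$ if $\Box B\in x$ always implies $B\in y$. In that case $\Box B\in x$ even implies $\Box^+B\in y$, and $B\in y$ implies $\Diamond B\in x$. As in any normal logic, if $\Box B\notin x$, then some successor of $x$ omits $B$.

Fix a finite set $\Phi$ of formulas closed under subformulas. Let $d(x)$ be the number of $B\in\Phi$ with $\Box B\notin x$. Call two worlds \emph{twins} if they contain the same formulas of the form $\Box C$. In particular, each world is its own twin.

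\begin{lemma}\label{lem:step}
If $d(x)>0$, there are twins $y_0,y_1$ with $d(y_0)<d(x)$ such that, for all $B\in\Phi$,
\[
\Box B\in x\iff\Box^+B\in y_0\cap y_1 .
\]
\end{lemma}

\begin{proof}
Let $B\in\Phi$ and $\Box B\notin x$. By L\"ob's axiom $\Box(\Box B\to B)\notin x$, so some successor $y$ of $x$ contains $\Box B$ and omits $B$. Since $y$ inherits all boxed formulas of $x$, we have $d(y)<d(x)$. Collecting one such $y$ for each such $B$, we get a finite set $Y$ of successors of $x$ with
\begin{equation}\label{eq:cover}
\Box B\in x\iff\Box^+B\in y\text{ for all }y\in Y\qquad(B\in\Phi).
\end{equation}
Discard members of $Y$ until it is minimal with property \eqref{eq:cover}. It remains nonempty, as $d(x)>0$.

Removing a further member $y$ can only destroy the implication from right to left. So for each $y\in Y$ there is a formula $P_y$, of the form $\Box^+B$, that lies in every member of $Y$ except $y$. Since $\GL\vdash P_y\to\Box P_y$, we obtain
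\begin{equation}\label{eq:private}
P_y\notin y,\qquad\text{and}\qquad\Box^+P_y\in z\ \text{ for all }z\in Y\setminus\{y\}.
\end{equation}

\emph{$Y$ has at most two members.} Suppose $u,v,w\in Y$ are distinct, and take
\[
A:=P_v\wedge P_w,\qquad B:=P_u\wedge P_w,\qquad C:=P_u\wedge P_v .
\]
By \eqref{eq:private}, $u$ contains $\Box^+A$ and omits $B\vee C$. Likewise $v$ contains $\Box^+B$ and omits $A\vee C$, and $w$ contains $\Box^+C$ and omits $A\vee B$. So $x$ omits all three disjuncts of Q1, which is impossible.

\emph{The members of $Y$ are twins.} Let $y,z\in Y$ be distinct, and let $\Box C\notin y$. By \eqref{eq:private}, $y$ contains $\Diamond\neg C\wedge\Box P_z$. By Q2 in $x$, the world $z$ then contains $\Diamond\neg C\vee P_z$. As $P_z\notin z$, we get $\Box C\notin z$.

Now write $Y=\{y_0,y_1\}$, allowing $y_0=y_1$.
\end{proof}

\subsection{Stacking the levels}

The equivalence in Lemma \ref{lem:step} is just the way boxes are evaluated in $\G$: the formula $\Box B$ holds on level $n+1$ if and only if $\Box^+B$ holds at both points of level $n$.

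\begin{lemma}\label{lem:stack}
For all twins $x_0,x_1$ there are a valuation on $\G$ and a level $m$ such that, for all $B\in\Phi$ and $i\in\{0,1\}$,
\[
\pt{m,i}\vDash B\iff B\in x_i .
\]
\end{lemma}

\begin{proof}
We use induction on $d(x_0)$. It suffices to obtain the equivalence for the boxed formulas in $\Phi$. Their truth on level $m$ depends only on the lower levels, so we can afterwards let $\pt{m,i}$ satisfy just the variables in $x_i$, and Boolean combinations follow.

If $d(x_0)=0$, take $m=0$ and any valuation. Every boxed formula in $\Phi$ holds on level $0$ and belongs to both twins.

Otherwise, apply Lemma \ref{lem:step} to $x_0$, and take the valuation and the level $n$ that the induction hypothesis gives for $y_0,y_1$. If $\Box B\in\Phi$, then also $B\in\Phi$, and
\begin{align*}
\pt{n+1,i}\vDash\Box B&\iff\pt{n,0}\vDash\Box^+B\text{ and }\pt{n,1}\vDash\Box^+B\\
&\iff\Box^+B\in y_0\cap y_1\iff\Box B\in x_0\iff\Box B\in x_i .
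\end{align*}
So $m=n+1$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modal}]
Suppose $\GLfour\nvdash A$. Let $\Phi$ be the set of subformulas of $A$, and let $x$ be a world omitting $A$. Lemma \ref{lem:stack} with $x_0=x_1=x$ refutes $A$ on $\G$.

For soundness, $\G$ is transitive and conversely well-founded, so it validates $\GL$. A failure of Q1 requires three points, satisfying respectively
\[
\Box A\wedge\neg B\wedge\neg C,\qquad\Box^+B\wedge\neg A\wedge\neg C,\qquad\Box^+C\wedge\neg A\wedge\neg B .
\]
These are distinct and none sees another. They would thus lie on one level, but a level has only two points. As for Q2, if $\Diamond A\wedge\Box B$ holds at a point of level $m$, then $B$ holds on all levels below $m$ and $\Diamond A$ on all others.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Wider Frames}\label{sec:wide}

The number two played no special role. For $k\geq1$, consider the schema
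\[
\mathrm W_k:\qquad\bigvee_{i\leq k}\Box\Big(\Box^+A_i\to\bigvee_{j\leq k,\ j\neq i}A_j\Big).
\]
Let $\mathcal F_n$ be a fragment with $n$ constants, and put $k=2^n$. Let $\sigma_0,\dots,\sigma_{k-1}$ now list the conjunctions in which each constant occurs once, negated or not.

\begin{theorem}\label{thm:wide}
Let $T$ be a $\Sigma_1$-sound, elementarily axiomatized extension of $\EA$ that proves $\Box(\sigma_i\to\psi_m)\to\Box\psi_m$ for all $i<k$ and all $m$. Then $\PL_{\mathcal F_n}(T)$ is the least normal extension of $\GL$ containing \textup{Q2} and $\mathrm W_k$.
\end{theorem}

\begin{proof}
Give the frame $k$ points on each level, with $\sigma_i$ true at $\pt{m,i}$. The proof of Theorem \ref{thm:arith} is unchanged, with the hypothesis on $T$ in place of Lemma \ref{lem:cons}, and Proposition \ref{prop:transfer} applies. A failure of $\mathrm W_k$ would need $k+1$ points on one level, so the logic is sound.

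For completeness, form the worlds in the new logic and suppose that the set $Y$ of Lemma \ref{lem:step} has distinct members $y_0,\dots,y_k$. Put $A_i:=\bigwedge_{j\neq i}P_{y_j}$. By \eqref{eq:private}, $y_i$ contains $\Box^+A_i$ and omits $A_j$ for $j\neq i$, contrary to $\mathrm W_k$. So $Y$ can be listed as $k$ pairwise twins, and Lemma \ref{lem:stack} goes through for $k$-tuples.
\end{proof}

\begin{remark}
For $n=0$ the conservativity hypothesis is trivial, and Q2 is not needed because $Y$ is a singleton. We recover the result of \cite[Section 3]{IJ} that the closed fragment yields $\GLthree$, the logic of $\pt{\omega,>}$.

The remark closing \cite[Section 6]{IJ} gives the axiom for $n$ constants as $\mathrm W_{n+1}$. For $n\geq2$ this should read $\mathrm W_{2^n}$. Level $0$ then has at least $n+2$ points, and making $A_i$ true only at $\pt{0,i}$ refutes $\mathrm W_{n+1}$ on level $1$.
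\end{remark}

\section{Future research}

Icard and Joosten ask for natural constants whose logic does not contain Q2. Our recursion uses Q2 to place all the witnesses on one level, so such constants would call for a further idea. We have also left aside the interpretability logics of \cite[Section 8]{IJ}. It would be interesting to know whether minimal sets of witnesses can be used to axiomatize the interpretability logic of $\PRA$ restricted to $\mathcal Q$.

\begin{thebibliography}{10}

\bibitem{Bek96}
L.~D. Beklemishev, \emph{Bimodal logics for extensions of arithmetical theories}, J. Symbolic Logic \textbf{61} (1996), 91--124.

\bibitem{Bek05}
L.~D. Beklemishev, \emph{Reflection principles and provability algebras in formal arithmetic}, Russian Math. Surveys \textbf{60} (2005), 197--268.

\bibitem{Bool93}
G.~Boolos, \emph{The Logic of Provability}, Cambridge University Press, 1993.

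\bibitem{IJ}
T.~F. Icard and J.~J. Joosten, \emph{Provability and interpretability logics with restricted realizations}, Notre Dame J. Formal Logic \textbf{53} (2012), 133--154; arXiv:2006.10539.

\bibitem{Joo04}
J.~J. Joosten, \emph{Interpretability Formalized}, Ph.D. thesis, Utrecht University, 2004.

\bibitem{Joo05}
J.~J. Joosten, \emph{The closed fragment of the interpretability logic of PRA with a constant for $\mathrm I\Sigma_1$}, Notre Dame J. Formal Logic \textbf{46} (2005), 127--146.

\bibitem{Lei83}
D.~Leivant, \emph{The optimality of induction as an axiomatization of arithmetic}, J. Symbolic Logic \textbf{48} (1983), 182--184.

\bibitem{Pak17}
F.~Pakhomov, \emph{Solovay's completeness without fixed points}, 2017, arXiv:1703.10262.

\bibitem{Par72}
C.~Parsons, \emph{On $n$-quantifier induction}, J. Symbolic Logic \textbf{37} (1972), 466--482.

\bibitem{Sol76}
R.~M. Solovay, \emph{Provability interpretations of modal logic}, Israel J. Math. \textbf{25} (1976), 287--304.

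\end{thebibliography}

\end{document}
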